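\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tM}{\widetilde{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Higher rank rigidity for Berwald spaces]
{A short proof of higher rank rigidity\\ for Berwald spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wu's theorem that a complete Berwald space of finite volume, nonpositive flag curvature and rank at least $2$, with irreducible universal cover, is locally symmetric or locally Minkowski. The Riemannian case, due to Ballmann and Burns--Spatzier, is not assumed but proved along the way. The main step is to differentiate the space of parallel Jacobi fields and take a trace, which gives a nonconstant first integral of the geodesic flow. No flats, stable manifolds, Weyl chambers or Tits geometry are needed.
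\end{abstract}

\maketitle

\section{Introduction}

The rank of a manifold is the least dimension of the space of parallel Jacobi fields along a geodesic. Ballmann \cite{Ba} and Burns--Spatzier \cite{BS}, starting from the structure theory of \cite{BBE} and \cite{BBS}, found that higher rank is very restrictive in nonpositive curvature.

\begin{theorem}[\cite{Ba}, \cite{BS}]\label{riemannian}
Suppose that a complete connected Riemannian manifold has finite volume, sectional curvature $-b^2\le K\le 0$ and rank at least $2$. Then its universal cover is a Riemannian product or a symmetric space.
\end{theorem}

Wu \cite{Wu} extended this to Berwald spaces, the Finsler manifolds $(M,F)$ whose Chern connection is a linear connection $\nabla$ on $M$. We say that the universal cover $\tM$ \emph{splits} if $(\tM,\nabla)$ is a product of two manifolds with connection, both of positive dimension, and that it is \emph{irreducible} otherwise. We call $(M,F)$ \emph{locally symmetric} if the curvature tensor of $\nabla$ is parallel. Remark \ref{conventions} explains why the theorem has to be read with these conventions.

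\begin{main*}
Let $(M,F)$ be a complete connected Berwald space with finite volume, nonpositive flag curvature and rank at least $2$. Then one of the following holds:
\begin{enumerate}
\item $(M,F)$ is locally Minkowski;
\item $\tM$ splits;
\item $(\tM,\nabla)$ is a symmetric space of noncompact type, and $F$ is invariant under its transvections. If $F$ is reversible, the geodesic symmetries are isometries of $F$.
\end{enumerate}
In particular, if $\tM$ is irreducible, then $(M,F)$ is locally symmetric or locally Minkowski.
\end{main*}

The last sentence is the main theorem of \cite{Wu}. The lower curvature bound assumed there is not needed; for Riemannian manifolds it was removed by Eberlein and Heber \cite{EH}.

The proof in \cite{Wu} carries flats, stable manifolds, Weyl chambers and Tits buildings over to the Finsler setting. A quicker route starts from Szab\'o's theorem \cite{Sz1} that $\nabla$ is the Levi-Civita connection of a Riemannian metric. This reduction was used by Kell \cite{Ke} in nonnegative curvature and by Ivanov and Lytchak \cite{IL} in nonpositive curvature. It leaves all the difficulty in Theorem \ref{riemannian}, so we do not quote that theorem.

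The shortest proof of Theorem \ref{riemannian} that we know of is that of Eberlein and Heber \cite{EH}, in the form given in \cite[Chapter IV]{Ba2}; see also \cite{Wa}. It has three steps. One constructs a flat through every geodesic. One then studies the angle metric at infinity along these flats, to find a proper closed invariant subset of the sphere at infinity. Finally, one deduces that the holonomy group is not transitive and applies the Berger--Simons theorem.

We keep the short third step and replace the first two by a computation along a single geodesic. Let $P(v)$ be the space of initial values of parallel Jacobi fields along the geodesic $\gamma_v$. The trace of the derivative of $P$ along the fibres of $TM$ defines a vector $\tau(v)\in P(v)$, and we show that $|\tau|$ is a nonconstant first integral on the unit vectors of minimal rank, unless $M$ is flat. The computation rests on one observation: the product $\ip{a}{J}$ of a parallel Jacobi field with any Jacobi field is an affine function of time, and so therefore is its exterior derivative with respect to the geodesic.

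First integrals in higher rank were first obtained in \cite{BBS}, by means of Weyl chambers. The tangent spaces of the flats through a point were studied, under different hypotheses, by Eschenburg and Olmos \cite{EsO}. Identity \eqref{e:riccati} below is the trace of the classical Riccati equation for totally geodesic foliations, cf.\ \cite{Fe}. What we believe to be new is Lemma \ref{affine} and its use in Propositions \ref{three} and \ref{integral}. Beyond textbook material, the only result we quote is the Berger--Simons theorem, which concerns neither rank nor the sign of the curvature.

Section 2 fixes notation and introduces the Riemannian metric. Section 3 treats convexity and the holonomy step. Section 4 constructs the first integral and proves the Main Theorem.

\section{Preliminaries on Berwald spaces}

\subsection{The connection and flag curvature}

We use the following basic facts about a Berwald space $(M,F)$, see \cite{BCS}. The connection $\nabla$ is torsion free, its geodesics are the constant speed geodesics of $F$, and its parallel translations preserve $F$. Let $R$ be its curvature tensor and $g_v$ the fundamental tensor of $F$ at $v\ne0$. The Jacobi operator $R_v=R(\cdot,v)v$ is self-adjoint for $g_v$, and the flag curvature is
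\[
K(v,w)=\frac{g_v(R_vw,w)}{g_v(v,v)g_v(w,w)-g_v(v,w)^2}.
\]
Thus the flag curvature is nonpositive exactly when no $R_v$ has a positive eigenvalue. As in \cite{Wu}, volume means Holmes--Thompson volume.

\begin{lemma}[Szab\'o \cite{Sz1}; cf.\ \cite{IL}]\label{metric}
Let $(M,F)$ be as in the Main Theorem. Then $\nabla$ is the Levi-Civita connection of a complete Riemannian metric $h$ with finite volume, nonpositive sectional curvature and the same rank as $F$.
\end{lemma}

\begin{proof}
The linear maps of $T_pM$ preserving $F$ form a compact group, which contains the holonomy group. Choose an inner product invariant under this group and extend it by parallel translation. The resulting metric $h$ is parallel, so $\nabla$ is its Levi-Civita connection.

Since $F$ and $h$ are both parallel, their norms are uniformly comparable, and $h$ is complete. Their volume densities are parallel too, hence proportional. The operators $R_v$ are self-adjoint for $h$ and have no positive eigenvalue, so $h$ has nonpositive sectional curvature. The rank depends only on $\nabla$.
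\end{proof}

From now on $M$ is as in the Main Theorem. Inner products, lengths, distances and the unit tangent bundle $SM$ all refer to $h$.

\subsection{Geodesics and Jacobi fields}

Let $\pi:TM\to M$ be the projection and $g^tv=\dot\gamma_v(t)$ the geodesic flow on $TM$. We write a vector in $T_vTM$ as the pair $(x,y)$ of its horizontal and vertical components, and identify it with the Jacobi field $J$ along $\gamma_v$ with $(J(0),J'(0))=(x,y)$. Its image under $dg^t$ is $(J(t),J'(t))$. The Wronskian
\[
\omega(I,J)=\ip{I'}{J}-\ip{I}{J'}
\]
of two Jacobi fields is independent of $t$, and $\omega$ is nondegenerate.

For $a\in T_{\pi v}M$, let $a(t)$ be the parallel translate of $a$ along $\gamma_v$. For $v\ne0$ put
\[
P(v)=\{a\in T_{\pi v}M:\ a(t)\text{ is a Jacobi field}\}.
\]
Then $v\in P(v)$, and parallel translation maps $P(v)$ onto $P(g^tv)$. For $a\in P(v)$ and any Jacobi field $J$, the constancy of the Wronskian gives
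\begin{equation}\label{e:affine}
\ip{a(t)}{J(t)}=\ip{a}{J(0)}+t\ip{a}{J'(0)}.
\end{equation}

Call $v\in TM$ \emph{recurrent} if $g^{t_j}v\to v$ for some sequence $t_j\to+\infty$ and also for some sequence $t_j\to-\infty$. A vector in $T\tM$ is called recurrent if its projection is. By the Poincar\'e recurrence theorem, recurrent vectors are dense in $SM$, hence in $TM$. This is our only use of finite volume.

\section{Berwald spaces of nonpositive flag curvature}

The rank plays no role in this section, and the results are known.

\subsection{Convexity}

Nonpositive curvature gives $(|J|^2)''\ge 2|J'|^2$ for every Jacobi field $J$. So there are no conjugate points, and \emph{a Jacobi field bounded on $\mathbb R$ is parallel}.

\begin{lemma}\label{stable}
For each $v\neq0$ there are symmetric positive semidefinite operators $U^+,U^-$ on $T_{\pi v}M$ with the following properties.
\begin{enumerate}
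\item The Jacobi fields $(x,-U^+x)$, called \emph{stable}, have nonincreasing length on $[0,\infty)$. The fields $(x,U^-x)$, called \emph{unstable}, have nondecreasing length on $(-\infty,0]$.
\item $U^\pm$ vanish on $P(v)$, and $U^++U^-$ is positive definite on $P(v)^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T\geq1$ let $J_T=(x,-U_Tx)$ be the Jacobi field with $J_T(0)=x$ and $J_T(T)=0$. Any two such fields have zero Wronskian, so $U_T$ is symmetric. By convexity $|J_T|$ is nonincreasing on $[0,T]$. Hence $U_T\ge0$ and $|J_T(1)|\le|x|$, and the latter bounds $U_T$. Let $U^+$ be a subsequential limit as $T\to\infty$. If $x\in P(v)$, then $U_Tx=x/T$, so $U^+x=0$. Reversing time gives $U^-$.

If $\ip{(U^++U^-)x}{x}=0$, then $U^\pm x=0$. The Jacobi field $(x,0)$ is then bounded on $\mathbb R$, so $x\in P(v)$.
\end{proof}

On $\tM$, the distance to a point is convex along geodesics, and each $\exp_p^{-1}$ is a $1$-Lipschitz diffeomorphism onto $T_p\tM$. The next lemma is a variant of the argument in \cite[Section IV.6]{Ba2}.

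\begin{lemma}\label{parallel}
Suppose that $\psi:T\tM\to\mathbb R$ is invariant under the geodesic flow and $1$-Lipschitz on each tangent space. Then $\psi$ is invariant under parallel translation.
\end{lemma}

\begin{proof}
The map $u\mapsto(p,q)=(\gamma_u(0),\gamma_u(1))$ is a diffeomorphism $T\tM\to\tM\times\tM$, and
\[
\psi(u)=\psi(\exp_p^{-1}q)=\psi(-\exp_q^{-1}p).
\]
So $\psi$ is $1$-Lipschitz in each of $p$ and $q$. It is therefore locally Lipschitz, and differentiable almost everywhere.

At a point $u\neq 0$ of differentiability, write $d\psi_u=\omega(\cdot,I)$ for a Jacobi field $I$. As the flow preserves $\psi$ and $\omega$,
\[
d\psi_{g^tu}(x,y)=\ip{y}{I(t)}-\ip{x}{I'(t)}\qquad\text{for all }t.
\]
The Lipschitz bound on the fibres gives $|I(t)|\le1$. Hence $I'=0$, and $d\psi_u$ vanishes on horizontal vectors.

By Fubini's theorem in a flow box and continuity, $\psi$ is constant on the orbits of the horizontal lift of any smooth vector field. Thus it is preserved by parallel translation along regular curves and, by approximation, along all piecewise smooth curves.
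\end{proof}

\subsection{Sphere at infinity and holonomy}

For $p\in\tM$ and $z\in\tM\cup\tM(\infty)$ with $z\ne p$, let $z_p$ be the unit vector at $p$ pointing to $z$. It depends continuously on $(p,z)$, and $z\mapsto z_p$ is a homeomorphism $\tM(\infty)\to S_p\tM$, see \cite{EO}. In particular, the endpoint map $v\mapsto\gamma_v(\infty)$ on $S\tM$ is continuous and open.

In the following proof, the function $\psi$ is the cosine of the angle function of \cite[Section IV.6]{Ba2}, and the last paragraph is the argument of \cite[Lemma 2.5]{BBE}.

\begin{proposition}\label{holonomy}
If the holonomy group of $\tM$ is transitive on the unit sphere, then any two nonempty open flow invariant subsets of $SM$ intersect.
\end{proposition}

\begin{proof}
Let $O_1,O_2\subset S\tM$ be the preimages of the two sets, and let $O_i(\infty)$ be the open set of endpoints of vectors in $O_i$. Let $Z$ be the closure of $O_1(\infty)$, and put
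\[
\psi(u)=\max_{z\in Z}\ip{u}{z_{\pi u}},\qquad u\in T\tM.
\]
This function is continuous, invariant under deck transformations, and $1$-Lipschitz on each tangent space. Along a geodesic $\gamma$, the function
\[
\ip{\dot\gamma(t)}{q_{\gamma(t)}}=-\tfrac{d}{dt}\,d(\gamma(t),q)
\]
is nonincreasing for each $q\in\tM$. Letting $q\to z\in Z$, we see that $\psi(g^tu)$ is nonincreasing in $t$. It is therefore constant if $u$ is recurrent, and by continuity for all $u$.

By Lemma \ref{parallel} and transitivity, $\psi$ is constant on $S\tM$. It equals $1$ on $O_1$, so $Z=\tM(\infty)$. Consequently the open set of those $w\in O_2$ with endpoint in $O_1(\infty)$ is nonempty. Choose a recurrent $w$ in it, with return times $t_j\to+\infty$, and a vector $v\in O_1$ with the same endpoint.

Join $\pi v$ to $q_j=\gamma_w(t_j)$ by a unit speed geodesic segment. Its initial vector tends to $v$, so for large $j$ its terminal vector $v_j$ lies in $O_1$. The angle between $v_j$ and $g^{t_j}w$ is the angle subtended at $q_j$ by the fixed points $\pi v$ and $\pi w$. This tends to $0$, because $\exp_{q_j}^{-1}$ is $1$-Lipschitz and $q_j$ goes to infinity. After projection to $SM$ we thus have $v_j\to w$, and the two sets intersect.
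\end{proof}

\section{Higher rank rigidity}

Let $n=\dim M$, let $k\ge2$ be the rank of $M$, and put $m=n-k$.

\subsection{Rank and parallel Jacobi fields}

Let $\cR=\{v\ne0:\dim P(v)=k\}$. This set is nonempty, and invariant under the flow and under scaling. Let $\Pi(v)$ be the orthogonal projection onto $P(v)$.

\begin{lemma}[Cf.\ {\cite[Lemma 2.1]{BBE}}]\label{smooth}
The set $\cR$ is open, and $\Pi$ is smooth on $\cR$.
\end{lemma}

\begin{proof}
Consider the negative semidefinite form
\[
Q^w_T(a,b)=\int_{-T}^T\ip{R_{g^tw}\,a(t)}{b(t)}\,dt
\]
on $T_{\pi w}M$. Its kernel decreases as $T$ grows, and equals $P(w)$ for large $T$. Given $v\in\cR$, fix $T$ with $\ker Q^v_T=P(v)$. For $w$ near $v$, the kernel of $Q_T^w$ has dimension at most $k$ and contains $P(w)$. By minimality of $k$, it has dimension $k$ and equals $P(w)$. A smooth family of forms of constant rank has smooth kernels.
\end{proof}

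Regard $\Pi$ as an endomorphism of the bundle $\pi^*TM$ over $\cR$, with the pulled-back connection. For $v\in\cR$ and $a\in P(v)$, define operators $D_a$ and $C_a$ on $T_{\pi v}M$ by
\begin{equation}\label{e:CD}
(\nabla_{(x,y)}\Pi)\,a=D_ax+C_ay .
\end{equation}
They are linear in $a$, and they take values in $P(v)^\perp$ because $\Pi^2=\Pi$. If $A$ is a section of $P$ with value $a$ at $v$, then differentiating $A=\Pi A$ shows that \eqref{e:CD} is the component of $\nabla_{(x,y)}A$ in $P(v)^\perp$.

Let $\mathcal N$ be the space of Jacobi fields along $\gamma_v$ with $J(0),J'(0)\in P(v)^\perp$. By \eqref{e:affine}, such fields are orthogonal to $P(g^tv)$ at every time $t$. By Lemma \ref{stable}, the stable and the unstable field with initial value $x\in P(v)^\perp$ belong to $\mathcal N$.

\begin{lemma}\label{decay}
Let $v\in\cR$ and suppose that $g^{t_j}v\to v$ with $t_j\to+\infty$. If $J\in\mathcal N$ is stable, then $J(t_j)\to0$ and $J'(t_j)\to0$. The same holds for unstable fields if $t_j\to-\infty$.
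\end{lemma}

\begin{proof}
The length $|J(t)|$ decreases to a limit $c$. The vectors $J(t_j)$ and $J(t_j+1)$ are bounded, the geodesics $\gamma_v(t_j+\cdot)$ converge, and there are no conjugate points. Hence $J'(t_j)$ is bounded too. Any subsequential limit of the fields $J(t_j+\cdot)$ is a Jacobi field along $\gamma_v$ of constant length $c$, so it is parallel. It is also orthogonal to $P(v)$, by continuity of $\Pi$. Thus it is zero. For unstable fields, reverse time.
\end{proof}

\subsection{An affine family of two-forms}

Fix $v\in\cR$ and $a\in P(v)$. Write $C(t)$ and $D(t)$ for the operators \eqref{e:CD} belonging to $a(t)\in P(g^tv)$.

\begin{lemma}\label{affine}
There are alternating bilinear forms $\Omega_t$ on the space of Jacobi fields along $\gamma_v$, depending affinely on $t\in\mathbb R$, such that
\begin{equation}\label{e:Omega}
\Omega_t(I,J)=\ip{DI+CI'}{J}(t)-\ip{DJ+CJ'}{I}(t)
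\end{equation}
whenever $I(t)$ and $J(t)$ are orthogonal to $P(g^tv)$.
\end{lemma}

\begin{proof}
Extend $a$ to a smooth section $w\mapsto a_w\in P(w)$ near $v$. Define a one-form $\theta_t$ near $v$ by
\[
\theta_t(J)=\ip{a_w(t)}{J(t)},\qquad J\in T_wTM .
\]
By \eqref{e:affine}, $\theta_t$ is affine in $t$. So is $\Omega_t=(d\theta_t)_v$.

To compute $\Omega_t(I,J)$, take a two-parameter family $w(r,s)$ with $w(0,0)=v$ and with partial derivatives $I$ and $J$ at the origin. Put $\sigma=\gamma_{w(r,s)}(t)$ and $A=a_{w(r,s)}(t)$. As $\nabla$ is torsion free, at the origin we have
\[
\Omega_t(I,J)=\partial_r\ip{A}{\partial_s\sigma}-\partial_s\ip{A}{\partial_r\sigma}
=\ip{\nabla_rA}{J(t)}-\ip{\nabla_sA}{I(t)}.
\]
Now $A\in P(g^tw)$, and the partial derivatives of $g^tw$ are $(I(t),I'(t))$ and $(J(t),J'(t))$. Under our hypothesis only the components of $\nabla_rA$ and $\nabla_sA$ orthogonal to $P(g^tv)$ contribute, and \eqref{e:CD} gives \eqref{e:Omega}.
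\end{proof}

\begin{proposition}\label{three}
For all $v\in\cR$ and $a,b\in P(v)$:
\begin{enumerate}
\item $C_ab=0$;
\item $\tr C(t)$ is independent of $t$;
\item $\tr C_a^2\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By continuity we may assume that $v$ is recurrent. Then $C(t_j)$ and $D(t_j)$ are bounded along return times $t_j\to\pm\infty$.

(1) Let $J\in\mathcal N$ be stable. For fixed $t$, the Jacobi field $I_t(s)=(s-t)\,b(s)$ has $I_t(t)=0$ and $I_t'(t)=b(t)$. By \eqref{e:Omega},
\[
\Omega_t(I_t,J)=\ip{C(t)b(t)}{J(t)}.
\]
Both $\Omega_t$ and $I_t$ are affine in $t$, so the left side is a polynomial in $t$. The right side tends to $0$ along $t_j\to+\infty$, by Lemma \ref{decay}. Hence the polynomial is zero, and $\ip{C_ab}{J(0)}=0$. Since $J(0)$ is an arbitrary vector of $P(v)^\perp$, we get $C_ab=0$.

For the rest of the proof we restrict $C$, $D$ and $U^\pm$ to the orthogonal complement of $P$. This changes neither $\tr C$ nor $\tr C^2$.

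(2) The form $\omega$ is nondegenerate on $\mathcal N$. So there are endomorphisms $L_t$ of $\mathcal N$, affine in $t$, with $\Omega_t(I,J)=\omega(L_tI,J)$ for $I,J\in\mathcal N$. In the coordinates $(x,y)=(I(t),I'(t))$, formula \eqref{e:Omega} reads
\[
L_t(x,y)=\bigl(C(t)^*x,\ (D(t)-D(t)^*)x+C(t)y\bigr).
\]
Thus $2\tr C(t)=\tr L_t$ is affine in $t$. It is bounded along $t_j$, so it is constant.

(3) If $I,J\in\mathcal N$ are both stable, the affine function $\Omega_t(I,J)$ tends to $0$ along $t_j\to+\infty$, by \eqref{e:Omega} and Lemma \ref{decay}. Hence $\Omega_0(I,J)=0$, which says that $D_a-C_aU^+$ is symmetric. Unstable fields show in the same way that $D_a+C_aU^-$ is symmetric. Subtracting, we find that $S=C_aW$ is symmetric, where $W=U^++U^-$ is positive definite. So $C_a=SW^{-1}$ is conjugate to the symmetric operator $W^{-1/2}SW^{-1/2}$, and its eigenvalues are real.
\end{proof}

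\subsection{A first integral}

For $v\in\cR$ define $\tau(v)\in P(v)$ and $f(v)\in\mathbb R$ by
\[
\ip{\tau(v)}{a}=\tr C_a\quad\text{for all }a\in P(v),
\qquad f(v)=|v|^2\,|\tau(v)|^2 .
\]
For example, in a product of two hyperbolic planes $\tau(v)=v_1/|v_1|^2+v_2/|v_2|^2$, where $v_1,v_2$ are the components of $v$.

\begin{proposition}\label{integral}
The function $f$ is smooth and flow invariant on $\cR$. If $k<n$, it is not constant on $\cR\cap SM$.
\end{proposition}

\begin{proof}
Smoothness follows from Lemma \ref{smooth}. By Proposition \ref{three}(2), $\tau(g^tv)$ is parallel along $\gamma_v$, so $f$ is flow invariant. Since $\Pi$ is invariant under scaling, $\tau$ is homogeneous of degree $-1$ and $f$ of degree $0$.

The rest takes place in the open subset $\cR\cap T_pM$ of a single tangent space. There $C_ay=(\partial_y\Pi)a$, with $\partial_y$ the ordinary directional derivative. Differentiating $\Pi(w)w=w$ at $v$ gives
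\begin{equation}\label{e:radial}
C_v=\mathrm{id}-\Pi(v),\qquad\text{so}\qquad \ip{\tau(v)}{v}=m\quad\text{and}\quad C_vC_a=C_a .
\end{equation}

For $b\in P(v)$, Proposition \ref{three}(1) says that $(\partial_b\Pi)\Pi=0$ at $v$. The adjoint $\Pi(\partial_b\Pi)$ vanishes too, and so does their sum $\partial_b\Pi$. In other words, $d\Pi_w(\Pi(w)b)=0$ for all $w\in\cR\cap T_pM$ and $b\in T_pM$. Differentiating this at $v$ in the direction $y$, we get
\[
\partial_y\partial_b\Pi=-\partial_{C_by}\Pi\qquad\text{for }b\in P(v).
\]
For fixed $a$, the number $\ip{\tau(w)}{a}$ is the trace of $y\mapsto(\partial_y\Pi)(w)\,\Pi(w)a$. Therefore, at $v$,
\begin{equation}\label{e:riccati}
\ip{\partial_b\tau}{a}=-\tr(C_aC_b)\qquad\text{for }a,b\in P(v).
\end{equation}

Now suppose that $m>0$ and that $f$ is constant on $\cR\cap SM$, hence on $\cR$. At a unit vector $v\in\cR$, use \eqref{e:radial} to write $\tau(v)=mv+a$ with $a\in P(v)$ and $a\perp v$. Then $\tr C_a=\ip{\tau(v)}{a}=|a|^2$. By \eqref{e:riccati} and \eqref{e:radial},
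\[
0=\tfrac12\,\partial_af=\ip{\partial_a\tau}{mv+a}=-m|a|^2-\tr C_a^2 .
\]
Proposition \ref{three}(3) forces $a=0$. By homogeneity, $\tau(w)=mw/|w|^2$ for all $w\in\cR$.

Since $k\ge2$, there is a unit vector $b\in P(v)$ orthogonal to $v$. For this vector,
\[
0<m=\ip{\partial_b\tau}{b}=-\tr C_b^2\le0,
\]
a contradiction.
\end{proof}

\subsection{Classification}

We use the holonomy theorem in the following form. A short geometric proof is given in \cite{Ol}.

\begin{theorem}[Berger \cite{Be}, Simons \cite{Si}]\label{berger}
If the holonomy group of a simply connected Riemannian manifold acts irreducibly on the tangent space and is not transitive on the unit sphere, then $\nabla R=0$.
\end{theorem}

\begin{proof}[Proof of the Main Theorem]
If $k=n$, then every $R_v$ vanishes, so $R=0$. In local affine coordinates the parallel norm $F$ does not depend on the base point, and (1) holds.

Let $k<n$. By Proposition \ref{integral}, for a suitable $c$ the sets $\{f<c\}$ and $\{f>c\}$ in $\cR\cap SM$ are nonempty. They are disjoint, open in $SM$ and flow invariant. By Proposition \ref{holonomy}, the holonomy group of $\tM$ is not transitive on the unit sphere.

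If this group is reducible, the de Rham decomposition theorem gives (2). Otherwise $\nabla R=0$ by Theorem \ref{berger}. Then $(\tM,h)$ is a symmetric space, and it is of noncompact type because it is irreducible, nonflat and nonpositively curved.

Let $s_p$ be the geodesic symmetry at $p$. The functions $v\mapsto F(ds_pv)$ and $v\mapsto F(-v)$ are both invariant under parallel translation, and they agree on $T_p\tM$. So they agree everywhere. Hence the transvections $s_ps_q$ preserve $F$, and $s_p$ itself does if $F$ is reversible. This is (3).
\end{proof}

\begin{remark}\label{conventions}
Neither of the conventions in the Introduction can be changed to its metric counterpart.

(a) Irreducibility is spelled out in \cite{Wu} only for Riemannian manifolds. It would not be enough to exclude products with $F^2=F_1^2+F_2^2$. Let $\Sigma$ be a closed surface of nonconstant negative curvature, and on $\Sigma\times\Sigma$ put
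\[
F^2=|v|^2+\varepsilon\sqrt{|v_1|^4+|v_2|^4}
\]
with $\varepsilon>0$ small. This is a Berwald metric of rank $2$ and nonpositive flag curvature, neither locally symmetric nor locally Minkowski. Its universal cover splits in only one way, and $F^2$ is not a sum for that splitting.

(b) For irreversible $F$, one cannot ask the geodesic symmetries to be isometries. Identify the tangent space of $SL(3,\mathbb R)/SO(3)$ at the origin with the traceless symmetric matrices. For small $\varepsilon\neq0$,
\[
F(Y)=|Y|+\varepsilon\,\tr(Y^3)/|Y|^2
\]
defines an invariant irreversible Berwald metric, cf.\ \cite{Sz2}. Its compact quotients satisfy all hypotheses of the Main Theorem, have irreducible universal cover, and are not flat. So the side remark in \cite{Wu} that an irreversible space with these properties is locally Minkowski does not hold. What the last step of \cite{Wu} produces is an invariant Finsler metric on a symmetric space, as in (3).
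\end{remark}

\end{document}
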